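# A short proof of the effective Erdős–Wintner theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenenbaum and Verwee bounded the rate of convergence in the Erdős–Wintner theorem by means of an effective mean value theorem for complex multiplicative functions. We derive their estimates, in sharper form, from Chebyshev's identity and a first order differential equation. Neither Fourier analysis nor sieve methods are needed. The method also covers their theorem on integers with a given number of prime factors.

**Keywords:** additive functions, Erdős–Wintner theorem, rate of convergence, number of prime factors.

**2020 Mathematics Subject Classification:** 11N25, 11N37, 11N60.

## 1. Introduction and statement of results

By the theorem of Erdős and Wintner [4], a real additive function $f$ has a limit law exactly when the two series
$$\sum_p\frac{\min(1,f(p)^2)}p,\qquad \sum_{|f(p)|\le1}\frac{f(p)}p\tag{1.1}$$
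converge. The limit is then the law of the almost surely convergent series
$$X:=\sum_pf(p^{\xi_p}),$$
where the $\xi_p$ are independent and $\mathbb P(\xi_p=\nu)=(1-1/p)p^{-\nu}$ for $\nu\ge0$. This law is continuous if
$$\sum_{f(p)\ne0}\frac1p=\infty,\tag{1.2}$$
and atomic otherwise; see [10, ch. III.4]. We write
$$F(y):=\mathbb P(X\le y),\qquad F_x(y):=\frac1x\,\#\{n\le x: f(n)\le y\}.$$

Tenenbaum and Verwee [12] bounded $\|F_x-F\|_\infty$ in the atomic and continuous cases, and gave an analogue for integers with $k$ prime factors. (We quote the arXiv text.) All three proofs rest on Tenenbaum's mean value theorem [11]. The last two also use the Berry–Esseen and Turán–Kubilius inequalities, and the third needs a bound of Halász type and a contour integral. The only later work on these estimates known to us is Verwee's [13], which concerns the truncation step of the third proof and retains its mean value part.

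We prove stronger forms of all three results directly. For the first two, the only arithmetic inputs are Mertens' estimates and the prime number theorem in the form
$$\psi(t):=\sum_{d\le t}\Lambda(d)=t+O\Big(\frac t{(\log 2t)^2}\Big)\qquad(t\ge1).\tag{1.3}$$

We begin with the atomic case. Write $\log_2=\log\log$ and, as in [12], put
$$\alpha_f(y):=\sum_{p>y,\ f(p)\ne0}\frac1p,\qquad \beta_f(y):=\frac1{\log y}\int_1^y\alpha_f(t)\frac{dt}t .$$

**Theorem 1.1.** *Let $f$ be a real additive function for which (1.2) fails. Then, with an absolute implied constant,*
$$\|F_x-F\|_\infty\ll\beta_f(x)+\frac1{\log x}\qquad(x\ge2).$$

The bound of [12, Th. 1.1] is $\alpha_f(x^{1/\log_2x})+\beta_f(\sqrt x)^{1/4}+(\log x)^{-1/6}$. It follows from ours, because $\beta_f$ is non-increasing and $\|F_x-F\|_\infty\le1$.

*Example.* Fix $c>1$. Following [12], take $f(p)=1$ if $2^n<p\le2^n(1+(\log n)^{-c})$ for some $n\ge3$, and $f(p)=0$ otherwise. Then $\beta_f(x)\asymp(\log_2x)^{1-c}$ for large $x$, so our bound is the fourth power of the earlier one.

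For the general case, let $\eta_f$ be a non-increasing function such that
$$\Big|\sum_{p>y,\ |f(p)|\le1}\frac{f(p)}p\Big|\le\eta_f(y),\qquad\sum_{p>y}\frac{\min(1,f(p)^2)}p\le\eta_f(y)\qquad(y\ge1).\tag{1.4}$$
Every function $\eta_f$ allowed in [12] has these properties. Given
$$x\ge3,\qquad T\ge1,\qquad 1/\log x\le\varepsilon\le1,\tag{1.5}$$
we set
$$\Delta:=\varepsilon+T\sqrt{\eta_f(x^\varepsilon)}.$$
The concentration function of $F$ is $Q_F(b):=\sup_y\{F(y+b)-F(y)\}$.

**Theorem 1.2.** *Let $f$ be a real additive function for which the series (1.1) converge. Under (1.5) we have, with an absolute implied constant,*
$$\|F_x-F\|_\infty\ll Q_F(1/T)+\Delta .$$

*Remarks.* (i) The hypotheses of [12, Th. 1.2] include $1/\sqrt{\log x}<\varepsilon<1$ and $T^2\eta_f(x^\varepsilon)\ll\varepsilon^{1/3}$, along with a condition on a further parameter $R$. The bound obtained there is
$$Q_F(1/T)+\varepsilon^{1/6}\log\big(TB_f(R)/\varepsilon\big)+\eta_f(R),$$
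where $B_f(R)^2:=2+\sum_{p^\nu\le R}f(p^\nu)^2/p^\nu$. These hypotheses give $\Delta\ll\varepsilon^{1/6}$. So Theorem 1.2 contains that result, and dispenses with both the logarithm and the parameter $R$.

(ii) Let $f$ be strongly additive with $f(p)=(\log p)^{-c}$, $c>1$. Then $Q_F(b)\ll b^{1/c}$ by [7], and we may take $\eta_f(y)\asymp(\log 2y)^{-c}$. The choice $\varepsilon=(\log x)^{-c/(3c+2)}$, $T=\varepsilon^{-c}$ gives $\|F_x-F\|_\infty\ll(\log x)^{-c/(3c+2)}$. This exponent exceeds $1/5$, against $1/32$ in [12].

Finally, let $\omega(n)$ count the distinct prime factors of $n$, and put
$$\mathcal E(x;k):=\{n\le x:\omega(n)=k\},\qquad\pi_k(x):=|\mathcal E(x;k)|.$$
For $r>0$, let $\mathcal F_r$ be the distribution function of $\sum_pf(p)\zeta_p$, where the $\zeta_p$ are independent Bernoulli variables with $\mathbb P(\zeta_p=1)=r/(p-1+r)$.

**Theorem 1.3.** *Let $0<\kappa<1$, and let $f$ be a real, strongly additive function for which the series (1.1) converge. Assume (1.5), $x\ge x_0(\kappa)$, $R\ge3$ and $\kappa\le r:=k/\log_2x\le1/\kappa$. Then, uniformly for $y\in\mathbb R$,*
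$$\frac{\#\{n\in\mathcal E(x;k):f(n)\le y\}}{\pi_k(x)}-\mathcal F_r(y)\ll_\kappa Q_{\mathcal F_r}\Big(\frac1T\Big)+\Delta^\kappa+\frac{\log_2R+T^2\eta_f(R)}{\sqrt k}.$$

In [12, Th. 1.3] it is assumed that
$$\frac1{\log_2x}\le v\le c_0,\quad 3\le R\le e^{1/v},\quad T^2\eta_f(R)\le\log\frac1v,\quad T^2\eta_f(x^w)\ll w:=v^{c_1},$$
with $c_0$ small and $c_1$ large in terms of $\kappa$. The remainder found there is
$$Q_{\mathcal F_r}\Big(\frac1T\Big)+\Big(v+\frac{\log(1/v)}{\sqrt k}\Big)\log\frac{TB_f(R)}v+\eta_f(R)^{r/(r+1)}.$$
That statement is trivial for bounded $x$. For large $x$ we may take $\varepsilon=w$, and then $\Delta^\kappa\ll v$ once $c_1\ge2/\kappa$. Theorem 1.3 therefore gives the smaller remainder $Q_{\mathcal F_r}(1/T)+v+\log(1/v)/\sqrt k$.

The ingredients of our proofs have a long history. The passage from Chebyshev's identity to an integral equation is the method of Wirsing [14] and of Levin and Fainleib [9] for multiplicative functions. Our observation is that it needs only an approximate invariance $g(mp)\approx g(m)$, so that it applies directly to a test function of $f$. Its probabilistic counterpart, which represents a uniform integer as a harmonic one times a prime, appears in Arratia [1] and in Chen, Jaramillo and Yang [2]. The independent model is due to Kubilius [8] and is usually justified by a sieve; see Gorodetsky [5] for a recent treatment. The comparison of harmonic sums over consecutive level sets in Section 5 follows an idea of Erdős [3].

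## 2. The key argument

Put $X_x:=\sum_{p\le x}f(p^{\xi_p})$.

**Theorem 2.1.** *Let $f$ be a real additive function, $h:\mathbb R\to[0,1]$ and $x\ge2$. Define*
$$\delta_p:=\sup_{z\in\mathbb R}|h(z+f(p))-h(z)|\quad(p\le x),\qquad D:=1+\sum_{p\le x}\frac{\delta_p\log p}p.$$
*Then, with an absolute implied constant,*
$$\frac1x\sum_{n\le x}h(f(n))=\mathbb E\,h(X_x)+O\Big(\frac D{\log x}\Big).$$

*Proof.* Keep $x$ fixed, and put
$$f_x(n):=\sum_{p^\nu\|n,\ p\le x}f(p^\nu),\qquad g:=h\circ f_x.$$
Then $g(n)=h(f(n))$ for $n\le x$. With $\delta_p:=0$ for $p>x$, we also have
$$|g(mp)-g(m)|\le\delta_p\qquad(p\nmid m).\tag{2.1}$$
Define
$$M(t):=\sum_{n\le t}g(n),\qquad I(t):=\int_1^t\frac{M(s)}{s^2}\,ds=\sum_{m\le t}\frac{g(m)}m+O(1).$$

By the Chinese remainder theorem, the integers with prescribed exponents $\nu_p$ at the primes $p\le x$ have density $\prod_{p\le x}\mathbb P(\xi_p=\nu_p)$. These densities add up to $1$, and the bounded function $g$ is constant on each such class. Hence $M(t)/t$, and with it $I(t)/\log t$, tends to $\mathbb E\,h(X_x)$ as $t\to\infty$.

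Let $t\ge2$. Since $\sum_{n\le t}\log(t/n)\le t$, Chebyshev's identity $\log n=\sum_{d\mid n}\Lambda(d)$ gives
$$M(t)\log t=\sum_{md\le t}g(md)\Lambda(d)+O(t).$$
By (2.1), replacing $g(md)$ with $g(m)$ changes the sum by at most
$$\sum_p\Big(\frac{\delta_pt}p+\frac t{p^2}+\sum_{\nu\ge2}\frac t{p^\nu}\Big)\log p\ll Dt.$$
The new sum is $\sum_{m\le t}g(m)\psi(t/m)$. Replacing $\psi(t/m)$ with $t/m$ costs $O(t)$, because by (1.3) each range $2^{i-1}\le t/m<2^i$ contributes $O(t/i^2)$. Therefore
$$\frac{M(t)}t-\frac{I(t)}{\log t}\ll\frac D{\log t}.\tag{2.2}$$
For non-integral $t$, this says that
$$\frac d{dt}\Big(\frac{I(t)}{\log t}\Big)\ll\frac D{t(\log t)^2}.$$
Integrating from $x$ to $\infty$, we get $I(x)/\log x=\mathbb E\,h(X_x)+O(D/\log x)$. Now apply (2.2) with $t=x$. $\square$

## 3. Proof of Theorem 1.1

Apply Theorem 2.1 to the indicator function $h$ of $(-\infty,y]$. We have $\delta_p\le1$, and $\delta_p=0$ when $f(p)=0$. Moreover
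$$\mathbb P(X\ne X_x)\le\alpha_f(x)+\sum_{p>x}p^{-2}.$$
Hence
$$F_x(y)-F(y)\ll\frac1{\log x}+\sum_{f(p)\ne0}\frac{\log\min(p,x)}{p\log x}.$$
The last sum equals $\beta_f(x)$, as one sees by integrating $\alpha_f(t)/t$ term by term. $\square$

## 4. Proof of Theorem 1.2

We may assume $\Delta\le1$. Fix a $C^2$ function $H:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and take
$$h(z)=h_y(z):=H(T(z-y)).$$
Then $h'\ll T$, so $\delta_p\ll\min(1,T|f(p)|)\le T\min(1,|f(p)|)$. We use $\delta_p\le1$ for $p\le x^\varepsilon$, and the Cauchy–Schwarz inequality with (1.4) for the other primes. This gives
$$D\ll\varepsilon\log x+T\sqrt{\eta_f(x^\varepsilon)}\Big(\sum_{p\le x}\frac{(\log p)^2}p\Big)^{1/2}\ll\Delta\log x.\tag{4.1}$$

Put $\eta:=\eta_f(x)\le1$. Outside an event of probability at most $\eta+\sum_{p>x}p^{-2}$, we have
$$X-X_x=Y:=\sum_{p>x,\ |f(p)|\le1}f(p)\mathbf 1_{\xi_p\ge1}.$$
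By (1.4) and independence, $\mathbb E\,Y^2\le\eta^2+\eta$. Thus
$$\mathbb E\,h(X)-\mathbb E\,h(X_x)\ll\eta+1/x+T\sqrt\eta\ll\Delta.\tag{4.2}$$

Theorem 2.1 now yields
$$\frac1x\sum_{n\le x}h_y(f(n))=\mathbb E\,h_y(X)+O(\Delta)$$
for every $y$. Since $h_{y-1/T}\le\mathbf 1_{(-\infty,y]}\le h_y$, we conclude that
$$F(y-1/T)-O(\Delta)\le F_x(y)\le F(y+1/T)+O(\Delta).\qquad\square$$

## 5. Proof of Theorem 1.3

In this section $x$ is large, implied constants may depend on $\kappa$, and we again assume $\Delta\le1$. Put
$$\ell:=\log_2x,\qquad K:=\log_2R+T^2\eta_f(R)\gg1.$$
We keep $h=h_y$, $f_x$, $\delta_p$ and $D$ as above, but now write
$$X:=\sum_pf(p)\zeta_p,\qquad X_x:=\sum_{p\le x}f(p)\zeta_p,\qquad g(n):=h(f_x(n))-\mathbb E\,h(X_x).$$
Then $|g|\le1$, and (2.1) and (4.1) still hold. So does (4.2). Indeed $\mathbb E\,\zeta_p=r/p+O(1/p^2)$, so the exceptional event has probability $O(\eta)$, the variance of $Y$ is $O(\eta)$, and
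$$\mathbb E\,Y\ll\eta+\sum_{p>x,\ |f(p)|\le1}\frac{|f(p)|}{p^2}\ll\sqrt\eta.$$
By the last step of Section 4, it therefore suffices to prove that
$$\frac1{\pi_k(x)}\sum_{n\in\mathcal E(x;k)}g(n)\ll\Delta^\kappa+\frac K{\sqrt k}.\tag{5.1}$$

We need two classical estimates, both also used in [12]. They are the Hardy–Ramanujan inequality [6] and the order of magnitude given by the Sathe–Selberg theorem [10, ch. II.6]:
$$\pi_j(t)\ll\frac{t(\log_23t+a)^{j-1}}{(j-1)!\log2t}\quad(t,j\ge1),\qquad\pi_j(t)\asymp\frac{t(\log_2t)^{j-1}}{(j-1)!\log t}\quad(1\le j\ll\log_2t).$$
Here $a$ is a sufficiently large absolute constant, and $t$ is large in the second estimate.

If $|j-k|\le2$ and $1\le t\le x$, the inequality $u\le e^{u-1}$ gives
$$\Big(\frac{\log_23t+a}{\ell}\Big)^{j-1}\ll\Big(\frac{\log2t}{\log x}\Big)^{(j-1)/\ell}\ll\Big(\frac{\log2t}{\log x}\Big)^{\kappa}.$$
Hence, for real $d\in[1,x]$ and $|j-k|\le2$,
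$$\pi_j\Big(\frac xd\Big)\ll\frac{\pi_k(x)}d\Big(\frac{\log x}{\log(2x/d)}\Big)^{1-\kappa}\ll\pi_k(x)\frac{\log2d}d.\tag{5.2}$$

Next define
$$\lambda_j:=\sum_{m\in\mathcal E(x;j)}\frac1m,\qquad\mu_j:=\frac1{\lambda_j}\sum_{m\in\mathcal E(x;j)}\frac{g(m)}m,$$
with $\mu_j:=0$ if $\lambda_j=0$. For every $j\ge0$,
$$\int_{\sqrt x}^x\pi_j(t)\frac{dt}{t^2}\le\lambda_j\le\frac1{j!}\Big(\sum_{p^\nu\le x}\frac1{p^\nu}\Big)^j\le\frac{(\ell+a)^j}{j!}.\tag{5.3}$$
It follows that
$$\lambda_j\asymp\frac{\ell^j}{j!}\asymp\frac{\pi_j(t)\log x}t\qquad(k/3\le j\le2k,\ \sqrt x\le t\le x).\tag{5.4}$$

The three lemmas below reduce (5.1) to a bound for $\mu_{k-1}$, show that $\mu_j$ varies slowly with $j$, and estimate an average of the $\mu_j$. The first and third adapt the two halves of the proof of Theorem 2.1.

**Lemma 5.1.** *The left-hand side of (5.1) is $\ll|\mu_{k-1}|+\Delta^\kappa$.*

*Proof.* By (5.2),
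$$\sum_{n\in\mathcal E(x;k)}\log(x/n)=\int_1^x\pi_k(x/t)\frac{dt}t\ll\pi_k(x).$$
Hence
$$\log x\sum_{n\in\mathcal E(x;k)}g(n)=\sum_{md\in\mathcal E(x;k)}g(md)\Lambda(d)+O(\pi_k(x)).$$
We compare the sum on the right with
$$S:=\sum_{md\le x,\ \omega(m)=k-1}g(m)\Lambda(d)=\sum_{m\in\mathcal E(x;k-1)}g(m)\psi(x/m).$$
In either sum, the terms where $d$ is a power of $p$ and $p^\nu\|md$ with $\nu\ge2$ contribute, by (5.2),
$$\ll\sum_{p^\nu\le x,\ \nu\ge2}\nu\log p\,\{\pi_{k-1}(x/p^\nu)+\pi_{k-2}(x/p^\nu)\}\ll\pi_k(x).$$
In the other terms $d=p\nmid m$. By (2.1) and (5.2), their contributions to the two sums differ by
$$\ll\pi_k(x)\sum_{p\le x}\frac{\delta_p\log p}p\Big(\frac{\log x}{\log(2x/p)}\Big)^{1-\kappa}.$$
The primes $p\le x^{1-\Delta}$ contribute at most $D\Delta^{\kappa-1}$ to this last sum. The others lie in ranges $2^{i-1}\le x/p<2^i$ with $1\le i\ll\Delta\log x$, and each range contributes $\ll(i^{-1}\log x)^{1-\kappa}$. By (4.1), the sum is therefore $\ll\Delta^\kappa\log x$.

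Finally, (1.3) and (5.2) give
$$S-x\lambda_{k-1}\mu_{k-1}\ll\sum_{i\ge1,\ 2^{i-1}\le x}\frac{2^i}{i^2}\,\pi_{k-1}\Big(\frac x{2^{i-1}}\Big)\ll\ell\,\pi_k(x).$$
The lemma follows, since $x\lambda_{k-1}\asymp\pi_k(x)\log x$ and $\ell\ll(\log x)^{1-\kappa}\le\Delta^\kappa\log x$. $\square$

**Lemma 5.2.** *For $k/2\le j\le2k$, we have $\mu_j-\mu_{j-1}\ll K/k$.*

*Proof.* We first note that, uniformly for $z\in\mathbb R$,
$$\sum_{p\le x}\frac{h(z+f(p))-h(z)}p\ll K.\tag{5.5}$$
The primes with $p\le R$ or $|f(p)|>1$ contribute $\ll\log_2R+\eta_f(R)$. For the others the numerator is $h'(z)f(p)+O(T^2f(p)^2)$, so by (1.4) they contribute $\ll T^2\eta_f(R)$.

Each element of $\mathcal E(x;j)$ has exactly $j$ representations $mp^\nu$ with $\nu\ge1$ and $p\nmid m$. Thus
$$j\lambda_j(\mu_j-\mu_{j-1})=\sum_{m\in\mathcal E(x;j-1)}\frac1m\sum_{p^\nu\le x/m,\ p\nmid m}\frac{g(mp^\nu)-\mu_{j-1}}{p^\nu}.$$
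In the inner sum, discard the terms with $\nu\ge2$, write $g(mp)=g(m)+h(f(m)+f(p))-h(f(m))$, and then extend the summation to all $p\le x$. By (5.5), the inner sum equals
$$(g(m)-\mu_{j-1})\ell+O\Big(K+\sum_{p\mid m}\frac1p+\sum_{x/m<p\le x}\frac1p\Big).$$
The main terms cancel on summing over $m$, by the definition of $\mu_{j-1}$.

The sum of $1/m$ over those $m\in\mathcal E(x;j-1)$ exceeding $x/p$ is $\ll\lambda_{j-1}\log p/\log x$. This is trivial for $p>\sqrt x$, and otherwise follows from (5.4) by partial summation. So the error terms add up to
$$\ll K\lambda_{j-1}+\sum_p\frac{\lambda_{j-1}+\lambda_{j-2}}{p^2}+\lambda_{j-1}\sum_{p\le x}\frac{\log p}{p\log x}\ll K\lambda_j.\qquad\square$$

**Lemma 5.3.** *We have $\sum_{j\ge0}r^j\lambda_j\mu_j\ll\Delta e^k$.*

*Proof.* The sum is $W(\log x)$, where
$$W(u):=\sum_{n\le e^u}\frac{r^{\omega(n)}g(n)}n.$$
Put
$$A(u):=\int_0^uW(t)\,dt=\sum_{n\le e^u}\frac{r^{\omega(n)}g(n)}n(u-\log n).$$
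For $u\ge1$, the identity $\log n=\sum_{p^\nu\|n}\log p^\nu$ gives
$$uW(u)-A(u)=r\sum_{m\le e^u}\frac{r^{\omega(m)}}m\sum_{p^\nu\le e^u/m,\ p\nmid m}\frac{g(mp^\nu)\log p^\nu}{p^\nu}.$$
By (2.1) and Mertens' estimate, the inner sum is
$$g(m)(u-\log m)+O\Big(D+\sum_{p\mid m}\frac{\log p}p\Big).$$
We have $\sum_{m\le e^u}r^{\omega(m)}/m\le\prod_{p\le e^u}(1+r/(p-1))\ll u^r$, and the multiples of a given prime $p$ contribute $\ll u^r/p$ to this sum. Hence
$$uW(u)-(r+1)A(u)\ll Du^r.$$
In other words, the derivative of $A(u)/u^{r+1}$ is $O(D/u^2)$. So $A(u)=Cu^{r+1}+O(Du^r)$ for some $C$ independent of $u$, and
$$W(u)=(r+1)Cu^r+O(Du^{r-1}).$$

We claim that $C=0$. As $s\to0+$ with $x$ fixed,
$$\sum_{n\ge1}\frac{r^{\omega(n)}g(n)}{n^{1+s}}=s\int_0^\infty W(u)e^{-su}\,du=\frac{C\,\Gamma(r+2)+o(1)}{s^r}.$$
The weights $r^{\omega(n)}/n^{1+s}$ have total mass $\prod_p(1+r/(p^{1+s}-1))\ll s^{-r}$. Once normalised, they make the events $p\mid n$ independent, with probabilities $r/(p^{1+s}-1+r)$ tending to $\mathbb P(\zeta_p=1)$. Since $g$ depends only on the events with $p\le x$, its average under these weights tends to $\mathbb E\,h(X_x)-\mathbb E\,h(X_x)=0$. This proves the claim.

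By (4.1), we obtain $W(\log x)\ll\Delta(\log x)^r=\Delta e^k$. $\square$

We can now finish the proof. For all $j\ge0$,
$$\mu_{k-1}=\mu_j+O\big(K(1+|j-k|)/k\big).$$
This follows from Lemma 5.2 when $k/2\le j\le2k$, and is trivial otherwise. Multiply by $r^j\lambda_j$ and sum over $j$. By (5.3), (5.4) and the formula for the variance of a Poisson law,
$$\sum_jr^j\lambda_j\gg\sum_{k/2\le j\le2k}\frac{k^j}{j!}\gg e^k$$
and
$$\sum_jr^j\lambda_j(1+|j-k|)\le\sum_j\frac{(k+ra)^j}{j!}(1+|j-k|)\ll e^k\sqrt k.$$
Lemma 5.3 therefore gives $\mu_{k-1}\ll\Delta+K/\sqrt k$, and (5.1) follows from Lemma 5.1. $\square$
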